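\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\rho}{\varrho}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\al}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\z}{\zeta}
\newcommand{\Lm}{\Lambda}
\newcommand{\pl}{\partial}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
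\newcommand{\bA}{\mathbf{A}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essup}{\operatorname*{ess\,sup}}

\begin{document}

\title[Boundary continuity for the Stefan problem: a short proof]
{A short proof of the logarithmic boundary modulus of continuity for the Stefan problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Liao, bounded weak solutions to the Dirichlet problem for the two-phase
Stefan equation with $p$-Laplacian type diffusion, $p\ge2$, have a logarithmic modulus of
continuity up to the parabolic boundary, if the data do and the domain satisfies a measure
density condition. A short, self-contained proof is given. Hardy's inequality turns the
energy estimate into a linear differential inequality. This makes the latent heat so small
that De Giorgi's iteration can treat it as a source term. One reduction step then covers the
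lateral boundary, the initial level and the interior, and no Harnack type estimate is quoted.
The argument also gives the logarithmic modulus for the Neumann problem, for every $p\ge2$.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

When ice melts in water, the temperature solves a diffusion equation in each phase, and the
interface moves at a speed set by the jump of the heat flux. This is the two-phase Stefan
problem. Its weak formulation (see \cite[Chapter~V, Section~9]{LSU}) encodes both laws in the
inclusion $\pl_t\beta(u)-\Delta u\ni0$, where the enthalpy $\beta$ jumps at the melting
temperature $u=0$.

That the temperature is continuous in spite of this jump was proved by Caffarelli \& Evans
\cite{CE}, DiBenedetto \cite{DB82}, Sacks \cite{Sacks} and Ziemer \cite{Ziemer}. For general
Dirichlet data, DiBenedetto \cite{DB86} found a boundary modulus of the form
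\begin{equation}\tag{I}\label{typeI}
\bom(r)\approx\big(\ln|\ln r|\big)^{-\sigma}.
\end{equation}
Allowing diffusion of $p$-Laplacian type with $p\ge2$, Baroni, Kuusi \& Urbano \cite{BKU}
obtained the better interior modulus
\begin{equation}\tag{II}\label{typeII}
\bom(r)\approx|\ln r|^{-\sigma},
\end{equation}
and, together with Lindfors \cite{BKLU}, a boundary modulus of type \eqref{typeI}.
Liao \cite{Liao} then reached \eqref{typeII} up to the boundary, for the Dirichlet problem
with $p\ge2$ and for the Neumann problem with $p=2$. His boundary argument has been adapted to
several phases \cite{GL} and to nonlocal diffusion \cite{KLP}, and we know of no essentially
different proof. Interior moduli better than \eqref{typeII} are available when $p\ge N$; see
\cite{GLU} and the references there.

The purpose of this note is to prove Liao's theorems by a much shorter route.

\subsection{Statement of the results}
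Let $E\subset\rr^N$ be open, $N\ge1$, and write $E_T=E\times(0,T]$ and
$S_T=\pl E\times(0,T]$. We study
\begin{equation}\label{eq}
\pl_t\beta(u)-\dvg\bA(x,t,u,Du)\ni0\quad\text{in }E_T,
\qquad
\beta(s)=\begin{cases}s,&s>0,\\ [-\nu,0],&s=0,\\ s-\nu,&s<0,\end{cases}
\end{equation}
where $\nu>0$ and $\bA$ is a Carath\'eodory function such that, for some $p\ge2$ and
$C_o,C_1>0$,
\begin{equation}\label{structure}
\bA(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\bA(x,t,u,\xi)|\le C_1|\xi|^{p-1}.
\end{equation}
We call $\{N,p,C_o,C_1\}$ the data, and $\gm$ denotes a positive constant that depends only on
them and may change from line to line. For $z_i=(x_i,t_i)$ we put
$\dist_p(z_1,z_2)=|x_1-x_2|+|t_1-t_2|^{1/p}$.

The Dirichlet problem prescribes $u=g$ on $S_T$ and $u(\cdot,0)=u_o$. The hypotheses are those
of \cite{Liao}.
\begin{itemize}
\item[(D)] $g\in L^p(0,T;W^{1,p}(E))$ has modulus of continuity $\bom_g$ on $\overline{E_T}$.
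\item[(U)] $u_o$ has modulus of continuity $\bom_o$ on $\overline E$.
\item[(G)] There are $\al_*,\bar\rho\in(0,1)$ such that $|K\setminus E|\ge\al_*|K|$ for each
axis-parallel cube $K$ with center on $\pl E$ and side at most $2\bar\rho$.
\end{itemize}
The modulus $\bom_g$ may refer to $\dist_p$ or to the Euclidean distance.

\begin{theorem}\label{Thm:D}
Assume \eqref{structure} with $p\ge2$, {\rm(D)}, {\rm(U)} and {\rm(G)}, and let $u$ be a weak
solution to the Dirichlet problem with $M:=\|u\|_{\infty,E_T}<\infty$. Then $u$ is continuous
on $\overline{E_T}$, and whenever $\dist_p(z_1,z_2)\le r<\bar\rho$,
\begin{equation}\label{main}
|u(z_1)-u(z_2)|\le C\Big(\ln\frac{\bar\rho}{r}\Big)^{-\sigma}
+\bom_g\big(\sqrt{\bar\rho r}\big)+\bom_o\big(\sqrt{\bar\rho r}\big).
\end{equation}
Here $\sigma\in(0,1)$ depends only on the data and $\al_*$, and $C$ depends in addition on
$\nu$ and $M$.

If moreover $\bom_g(r)+\bom_o(r)\le C_*|\ln r|^{-\lambda}$ on $(0,\bar\rho)$ for some
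$\lambda>0$, then the right-hand side of \eqref{main} may be replaced by
$C'(\ln\frac{\bar\rho}r)^{-\sigma'}$ for any $0<\sigma'\le\min\{\sigma,\lambda\}$, with
$C'=C'(C,C_*,\lambda,M)$.
\end{theorem}

This contains \cite[Theorem~1.1]{Liao}, whose explicit modulus is the case $\lambda>\sigma$,
$\sigma'=\sigma/2$.

The Neumann problem prescribes $\bA\cdot\mathbf n=\psi(x,t,u)$ on $S_T$ instead, where
$|\psi|\le C_2$. Here we assume that $\pl E$ is Lipschitz, with its structure quantified by
numbers $L_*>0$ and $\bar\rho\in(0,1)$ as follows. Each boundary point is the origin of
Cartesian coordinates in which, for some $L_*$-Lipschitz function $\phi$ with $\phi(0)=0$,
\begin{equation}\label{chart}
\big(y',y_N+\phi(y')\big)\in E\iff y_N>0,\qquad\text{for }|y|<3\bar\rho .
\end{equation}

\begin{theorem}\label{Thm:N}
Assume \eqref{structure} with $p\ge2$, {\rm(U)}, \eqref{chart} and $|\psi|\le C_2$, and let $u$
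be a weak solution to the Neumann problem with $M:=\|u\|_{\infty,E_T}<\infty$. Then $u$ is
continuous on $\overline{E_T}$, and whenever $\dist_p(z_1,z_2)\le r<1$,
\[
|u(z_1)-u(z_2)|\le C\Big(\ln\frac1r\Big)^{-\sigma}+\bom_o(\sqrt r).
\]
Here $\sigma\in(0,1)$ depends only on the data and $L_*$, and $C$ depends in addition on
$\nu$, $\bar\rho$, $C_2$ and $M$.
\end{theorem}

For $p=2$ this gives \cite[Theorem~1.2]{Liao}. The case $p>2$ is listed as open in
\cite[Remark~1.1]{Liao} and in \cite[Section~1.2]{GL}, and we are not aware of a later solution.

\begin{remark}
As in \cite{Liao}, the exponent $\sigma$ is not explicit. We work with a fixed $p$ and make no
claim of stability as $p\downarrow2$. The regularized equations of \cite[Section~7]{Liao} are
not discussed here.
\end{remark}

\subsection{Definitions of solution}
We use the notion of \cite[Section~1.2]{Liao} and record only what is needed from it.
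A weak sub(super)-solution to the Dirichlet problem is a function
\[
u\in W^{1,2}\big(0,T;L^2(E)\big)\cap L^p\big(0,T;W^{1,p}(E)\big),
\]
together with a measurable selection $\cE\in\beta(u)$, such that
\begin{equation}\label{weak}
\iint_{E_T}\big[-\cE\,\pl_t\xi+\bA(x,t,u,Du)\cdot D\xi\big]\dx\dt\le(\ge)\,0
\end{equation}
for all non-negative $\xi\in W^{1,2}(0,T;L^2(E))\cap L^p(0,T;W^{1,p}_o(E))$ that have bounded
support and vanish near $t=0$ and $t=T$. In addition, $(u-g)_\pm\in L^p(0,T;W_o^{1,p}(E))$, and
for some selection $\cE_o\in\beta(u_o)$ we have $(\cE(\cdot,t)-\cE_o)_\pm\to0$ in
$L^2_{\rm loc}(\overline E)$ as $t\downarrow0$. The upper sign refers to sub-solutions.

For the Neumann problem the condition on $g$ is dropped, $\xi$ need not vanish on $S_T$, and the
right-hand side of \eqref{weak} is the integral of $\psi\xi$ over $S_T$. In both problems a
solution is a function that is both a sub-solution and a super-solution.

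\subsection{The approach of DiBenedetto and Liao: revisit and simplification}
To gain an amount $h$ by De Giorgi's iteration across the jump of $\beta$, one normally needs
the bad set to have density below a power of $h$, rather than below a constant. To get around
this, the boundary proof in \cite{Liao}, which refines \cite{DB86}, distinguishes cases according
to the size of one phase and works with two intrinsic time scales. It uses three De Giorgi type
lemmas, an iterated measure shrinking lemma and the boundary theory of the parabolic
$p$-Laplacian. The interior is treated separately, by quoting the expansion of positivity with
power-like dependence on the measure \cite[Chapter~5, Proposition~7.1]{DBGV}; at this point
\cite{BKU,GLU} quote a weak Harnack inequality. The initial level takes a third argument, and the
three estimates are then patched together.

Our proof rests on three observations. Let $v\in[0,1]$ be the normalized distance of $u$ from its
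supremum or infimum.
\begin{enumerate}
\item Test the equation with, essentially, $(v+h)^{1-p-\ep}$. If $v=1$ on a fixed portion of a
ball and $\ep$ is small, then Hardy's inequality absorbs the cutoff error \emph{on that same
ball}. What remains is a linear differential inequality in $t$, which gives power decay in $h$
without any iteration.
\item Suppose the jump is very close to $v=0$. Used at a very low level, the differential
inequality shows that little latent heat is left. Used again at a fixed level $h$, it shows that
$[v<h]$ is small. The usual De Giorgi iteration then works, with the latent heat as a source term
in $L^{N+1}$. If the jump is not close to $v=0$, truncation removes it.
\item A logarithmic modulus survives the loss of any fixed power of the oscillation, both in the
gain and in the radius. Hence one reduction step on standard cylinders, valid at every vertex,
is enough.
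\end{enumerate}

Several ingredients are borrowed. Long cylinders, and the distinction according to the position
of the jump, come from \cite{DB86,Liao}. The two alternatives in the interior follow the pattern
of \cite[Chapter~III]{DB}. Boundary techniques were applied to the second alternative in
\cite{GL}, and alternatives on time slices appear in \cite{GLU}, as does a counterpart of Step~1
in our Section~\ref{S:int}. Testing with powers is Moser's device \cite{Moser}, and following a
weighted integral through a differential inequality is Nash's \cite{Nash}. For elliptic
equations, Trudinger \cite{Tru} obtained integrability of small powers directly from the equation,
without the John--Nirenberg lemma. Lemma~\ref{Lm:Hardy} is a known inequality, cf.~\cite{BS,DD}.
The expanding cutoff in Section~\ref{S:int} imitates the barrier of Krylov \& Safonov \cite{KS}.
What we believe to be new is the combination of (1) and (2).

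Apart from basic facts on Sobolev functions and the inequalities of Poincar\'e and Gronwall, we
quote only the two textbook results recalled in Section~\ref{S:DG}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirichlet problem: preliminary estimates}

We write $Q_\rho(z_o)=B_\rho(x_o)\times(t_o-\rho^p,t_o)$ for $z_o=(x_o,t_o)$, and omit the center
when it is the origin.

\subsection{Energy estimates}
A \emph{profile} is a function $\vp$ on $[0,\infty)$ such that, for some $k\in(0,1]$, $\vp$ is
$C^1$ with $\vp'<0$ on $[0,k]$, and $\vp=0$ on $[k,\infty)$. We set $\Phi(s)=\int_s^1\vp$.
The next definition holds all that we use about the equation. In it, $a$ is the position of the
jump and $\ell$ is the latent heat.

\begin{definition}\label{Def}
Let $B$ be a ball, $I$ a bounded open interval and $\Lm\ge0$. A function
$v\in C(I;L^1(B))\cap L^p(I;W^{1,p}(B))$ with $0\le v\le1$ belongs to $\cS_\Lm(B\times I)$ if there
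are $a\in[0,1]$ and a measurable function $\ell$ with
\[
0\le\ell\le\Lm\chi_{[v\le a]}
\]
such that the following holds. For every profile $\vp$ and every Lipschitz $\z\ge0$ that vanishes
on $\pl B\times I$, the function $H=\Phi(v)+\vp(a)\ell$ satisfies
\begin{equation}\label{energy}
\begin{aligned}
\frac{\mathrm d}{\mathrm dt}\int_B H\z^p\dx&+\frac1{\gm_o}\int_{[v<k]}|\vp'(v)||Dv|^p\z^p\dx\\
&\le\gm_o\int_{[v<k]}\frac{\vp(v)^p}{|\vp'(v)|^{p-1}}|D\z|^p\dx+\int_BH\,\pl_t\z^p\dx .
\end{aligned}
\end{equation}
The constant $\gm_o=\gm_o(p,C_o,C_1)$ is the one furnished by Lemma~\ref{Lm:energy}.
\end{definition}

Differential inequalities in $t$ are meant in the sense of distributions. They can be integrated
as usual between almost all pairs of times, and between all pairs when $\ell=0$. For $v\in\cS_0$ we
may always take $a=0$.

The classes behave well under scaling. Let $v\in\cS_\Lm$, $h\in(0,1]$ and $r>0$. Using the profile
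$\vp(\cdot/h)$ in \eqref{energy}, we see that
\begin{equation}\label{scaling}
\tilde v(x,t)=\min\big\{1,\;h^{-1}v(rx,\,t_1+h^{2-p}r^pt)\big\}
\end{equation}
belongs to $\cS_{\Lm/h}$, with $\ell/h$ and $\min\{1,a/h\}$ in place of $\ell$ and $a$. If
$a\ge h$, then $\tilde v\in\cS_0$, because every profile vanishes at $1$.

\begin{lemma}\label{Lm:energy}
Let $u$ be as in Theorem~\ref{Thm:D}, let $\cQ=B\times I$ with $I\subset(-\infty,T)$, and let
$\mu^-\le u\le\mu^+$ a.e.\ in $\cQ\cap E_T$. For $\om>0$ set
\[
v_\pm=\min\big\{1,\pm(\mu^\pm-u)/\om\big\}\ \text{ in }\cQ\cap E_T,
\qquad v_\pm=1\ \text{ in }\cQ\setminus E_T .
\]
Suppose that, for one choice of the sign,
\begin{equation}\label{levels}
\pm(\mu^\pm-g)\ge\om\ \text{ on }\overline\cQ\cap S_T,\qquad
\pm(\mu^\pm-u_o)\ge\om\ \text{ on }\overline\cQ\cap(\overline E\times\{0\}).
\end{equation}
Then, for this sign and any $R>0$, the composition of $v_\pm$ with the map
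\begin{equation}\label{map}
(x,t)\mapsto(x_o+Rx,\;t_o+\om^{2-p}R^pt)
\end{equation}
belongs to $\cS_{\nu/\om}$. It belongs to $\cS_0$ if $\pm\mu^\pm\ge\om$.
\end{lemma}

\begin{proof}
The pair $(-u,-\cE-\nu)$ solves a problem of the same kind, so we consider only $v=v_+$. Write
$\cE=u+\nu(\theta-1)$, where $0\le\theta\le1$, $\theta=1$ on $[u>0]$ and $\theta=0$ on $[u<0]$.
Put
\[
k_*=\mu^+-\om,\qquad f(s)=\vp\big((\mu^+-s)_+/\om\big),\qquad
a=\min\{1,(\mu^+)_+/\om\},
\]
and let $\ell=\nu\theta/\om$ in $E_T$ and $\ell=0$ elsewhere. Then $f(0)=\vp(a)$, $f=0$ on
$(-\infty,k_*]$, and $\ell$ vanishes on $[v>a]$.

For $k'>k_*$ and a.e.\ $t\in I\cap(0,T)$ we have $0\le(u-k')_+\z\le(u-g)_+\z+(g-k')_+\z$, and by
\eqref{levels} the last term has compact support in $E$. Letting $k'\downarrow k_*$ gives
$(u-k_*)_+\z\in W^{1,p}_o(E)$. Hence $v\in L^p(I;W^{1,p}(B))$. Moreover, $f(u)\xi$ is admissible in
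\eqref{weak} if $\xi=\eta(t)\z^p$, where $\eta\ge0$ is Lipschitz with compact support in
$I\cap(0,T)$.

Since $\pl_tu=0$ a.e.\ on $[u=0]$, we have
\[
\theta\,\pl_t\big(f(u)\xi\big)=\pl_t\big[\big(f(u_+)-f(0)\big)\xi\big]+f(0)\,\theta\,\pl_t\xi .
\]
Also $f(u)\pl_tu=\om\,\pl_t\Phi(v)$. Therefore \eqref{weak} becomes
\[
-\om\iint H\,\pl_t\xi\dx\dt+\iint\eta\,\bA\cdot D\big(f(u)\z^p\big)\dx\dt\le0 .
\]
The last integrand vanishes a.e.\ outside $[v<k]$. On that set, \eqref{structure} and Young's
inequality give
\[
\om^{1-p}\bA\cdot D\big(f(u)\z^p\big)\ge\frac{C_o}2|\vp'(v)||Dv|^p\z^p
-\gm\frac{\vp(v)^p}{|\vp'(v)|^{p-1}}|D\z|^p .
\]
After the change of variables \eqref{map}, this is \eqref{energy} for the times in $I\cap(0,T)$.

Suppose $0\in I$. Then $u_o\le k_*$ in $B\cap E$, and we claim that
$\om H\le\vp(0)(\cE-\cE_o)_+$ there. Indeed, $H=0$ where $u\le k_*$. Where $u>k_*$ we have
$\om H\le\vp(0)(u-k_*)+\nu f(0)\theta$ and $\cE-\cE_o\ge u-k_*$. If $f(0)\neq0$, then
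$u_o\le k_*<0$, and even $\cE-\cE_o\ge u-k_*+\nu\theta$. This proves the claim. Thus
$H(\cdot,t)\to0$ in $L^1(B)$ as $t\downarrow0$, while $H=0$ for $t\le0$. So \eqref{energy} holds
across $t=0$, and the profile $(1-s)_+$ shows that $v$ is continuous there with values in $L^1(B)$.

Finally, $\mu^+\ge\om$ gives $\vp(a)=0$, and then $\ell$ may be replaced by $0$.
\end{proof}

\subsection{A De Giorgi type lemma}\label{S:DG}
We recall two facts from \cite[Chapter~I, Proposition~3.1 and Lemma~4.1]{DB}. First, every
$f\in L^\infty(I;L^p(B))\cap L^p(I;W_o^{1,p}(B))$ satisfies
\begin{equation}\label{Sobolev}
\iint|f|^{p\frac{N+p}N}\dx\dt\le\gm\Big(\essup_{I}\int|f|^p\dx\Big)^{\frac pN}\iint|Df|^p\dx\dt .
\end{equation}
Second, if $0\le A_{n+1}\le Cb^nA_n^{1+\varsigma}$ with $C,b>1$ and $\varsigma>0$, then $A_n\to0$
provided $0\le A_0\le C^{-1/\varsigma}b^{-1/\varsigma^2}$.

\begin{lemma}\label{Lm:DG}
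There is $c_o\in(0,1)$, depending only on the data, with the following property. Let
$h,r\in(0,1]$, $I=(t_1-h^{2-p}r^p,t_1)$ and $v\in\cS_\Lm(B_r\times I)$. If
\[
\big|[v(\cdot,t)<h]\cap B_r\big|\le c_or^N\quad\text{and}\quad
\int_{B_r}\Big(\frac{\ell(x,t)}h\Big)^{N+1}\dx\le r^N\quad\text{for a.e. }t\in I,
\]
then $v\ge\frac12h$ a.e.\ in $Q_{r/2}(0,t_1)$.
\end{lemma}

\begin{proof}
By \eqref{scaling}, and since $h^{2-p}\ge1$, we may assume $h=r=1$ and $t_1=0$. Let
\[
k_n=\tfrac12+2^{-n-1},\qquad w=(k_n-v)_+,\qquad A_n=\big|[v<k_n]\cap Q_{k_n}\big|\le c_o .
\]
Take a cutoff $0\le\z\le1$ that equals $1$ in $Q_{k_{n+1}}$, vanishes on the parabolic boundary of
$Q_{k_n}$, and has $|D\z|+|\pl_t\z|\le\gm2^n$. For the profile $(k_n-s)_+$ we have
$\frac12w^p\le\frac12w^2\le H\le(1+\ell)\chi_{[v<k_n]}$. Hence \eqref{energy} and H\"older's
inequality give
\begin{align*}
\essup_t\int(w\z)^p\dx+\iint|D(w\z)|^p\dx\dt
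&\le\gm2^{pn}\iint_{Q_{k_n}}(1+\ell)\chi_{[v<k_n]}\dx\dt\\
&\le\gm2^{pn}A_n^{\frac N{N+1}} .
\end{align*}
Since $w\z\ge2^{-n-2}$ on $[v<k_{n+1}]\cap Q_{k_{n+1}}$, inequality \eqref{Sobolev} yields
$A_{n+1}\le\gm b^nA_n^{\frac{N+p}{N+1}}$ with $b=b(N,p)$. The exponent exceeds $1$, so $A_n\to0$
if $c_o$ is small.
\end{proof}

\subsection{Hardy's inequality and a power profile}
Let $\z_R(x)=(1-|x|^2/R^2)_+$. The point of the next lemma is that no weight appears on the left.

\begin{lemma}\label{Lm:Hardy}
Every $f\in W^{1,p}(B_R)$ satisfies
\begin{equation}\label{Hardy}
\int_{B_R}|f|^p\dx\le\gm\int_{B_R}\big(|f|^p+R^p|Df|^p\big)\z_R^p\dx .
\end{equation}
If $R=1$ and $|[f=0]\cap B_1|\ge\al>0$, then, with $\gm_\al=\gm_\al(N,p,\al)$,
\begin{equation}\label{Poincare}
\int_{B_1}|f|^p\dx\le\gm_\al\int_{B_1}|Df|^p\z_1^p\dx .
\end{equation}
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Multiply the identity $2=(N+2)\z_1-\dvg(x\z_1)$ by $|f|^p$ and integrate by
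parts in $B_1$:
\[
2\int_{B_1}|f|^p\dx\le\int_{B_1}|f|^{p-1}\big((N+2)|f|+p|Df|\big)\z_1\dx .
\]
H\"older's inequality gives \eqref{Hardy}. Next choose $\vartheta<1$ such that
$|B_1\setminus B_\vartheta|\le\al/2$ and $\gm\z_1^p\le\frac12$ outside $B_\vartheta$, with $\gm$
from \eqref{Hardy}. Then
\[
\int_{B_1}|f|^p\dx\le2\gm\int_{B_\vartheta}|f|^p\dx+2\gm\int_{B_1}|Df|^p\z_1^p\dx .
\]
In $B_\vartheta$, the function $f$ vanishes on a set of measure at least $\al/2$, and
$\z_1\ge1-\vartheta^2$. Poincar\'e's inequality in $B_\vartheta$ now gives \eqref{Poincare}.
\end{proof}

For $\ep\in(0,\frac14]$ and a \emph{level} $h\in(0,\frac14]$, consider
\begin{equation}\label{power}
\begin{gathered}
\vp(s)=\Big[\Big(1+\frac sh\Big)^{1-p-\ep}-\Big(1+\frac1h\Big)^{1-p-\ep}\Big]_+,\\
W=\Big(1+\frac vh\Big)^{-\frac\ep p},\qquad y(t)=\int H\z^p\dx .
\end{gathered}
\end{equation}
Clearly $\vp\le1$ and $W\le1$. On $[0,2h]$ we have
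$\vp\ge3^{1-p-\ep}-5^{1-p-\ep}\ge\frac25\,3^{-p}$. Integrating $\vp$, we find
\begin{equation}\label{Phi}
\frac h\gm\,\chi_{[v<h]}\le\Phi(v)\le\frac h\ep\,W^p .
\end{equation}
On $[v<1]$, a direct computation gives
\[
|\vp'(v)||Dv|^p\ge\frac{h^{p-1}}{\ep^p}|DW|^p,\qquad
\frac{\vp(v)^p}{|\vp'(v)|^{p-1}}\le h^{p-1}W^p .
\]
Thus \eqref{energy} takes the form
\begin{equation}\label{power-energy}
h^{1-p}y'+\frac1{\gm_o\ep^p}\int|DW|^p\z^p\dx
\le\gm_o\int W^p|D\z|^p\dx+h^{1-p}\int H\,\pl_t\z^p\dx .
\end{equation}
The large factor $\ep^{-p}$ is what will let Lemma~\ref{Lm:Hardy} absorb the right-hand side.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Dirichlet problem: reduction of boundary oscillation}\label{S:bdry}

The following proposition is the core of the proof. At the lateral boundary its hypothesis comes
from (G). Since it asks for nothing in a final time interval of length $\tau$, it will also serve
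at the initial level and in the interior.

\begin{proposition}\label{Prop:A}
There is $\tau\in(0,1)$, depending only on the data, and for each $\al>0$ there is $q>1$,
depending only on the data and $\al$, with the following property. Let $\Lm\ge2$, $L=\Lm^q$ and
$v\in\cS_\Lm(B_1\times(-L,0))$. If
\begin{equation}\label{density}
\big|[v(\cdot,t)=1]\cap B_1\big|\ge\al\quad\text{for all }t\in(-L,-\tau),
\end{equation}
then $v\ge1/L$ a.e.\ in $Q_{1/4}$.
\end{proposition}

\begin{proof}
We regard $L$ as a free parameter until the last step. No constant $\gm$ below depends on $\al$,
$\ep$ or $\tau$.

\smallskip
\emph{Step 1. A linear differential inequality.}
Use \eqref{power} with $\z=\z_1$. For $t<-\tau$ we may apply \eqref{Poincare} to
$W-(1+1/h)^{-\ep/p}$, and obtain
\[
\int_{B_1}W^p\dx\le2^p\gm_\al\int_{B_1}|DW|^p\z_1^p\dx+\gm h^\ep .
\]
Add $\int_{B_1}W^p\dx$ to both sides of \eqref{power-energy} and insert this bound on the right.
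Fix $\ep$, in terms of the data and $\al$, so small that the gradient term is absorbed. For
$t>-\tau$ just use $W\le1$. We arrive at
\begin{equation}\label{ODE}
h^{1-p}y'+\int_{B_1}W^p\dx\le\gm\big(h^\ep+\chi_{(-\tau,0)}\big)\quad\text{in }(-L,0),
\end{equation}
for every level $h$. Consequently, if $b\ge0$, $K>0$ and $Kh^{-p}\le L'\le L/2$, then
\begin{equation}\label{implication}
\begin{aligned}
&y\le b+K\int_{B_1}W^p\dx\ \text{ a.e.\ in }(-2L',0)\\
&\qquad\Longrightarrow\quad y\le b+\gm(Kh^\ep+\tau h)\ \text{ a.e.\ in }(-L',0).
\end{aligned}
\end{equation}
Indeed, $Y=y-b$ satisfies $Y\le K|B_1|$ and
$Y'+K^{-1}h^{p-1}Y\le\gm h^{p-1}(h^\ep+\chi_{(-\tau,0)})$. After a time $L'$, Gronwall's
inequality gives $Y\le\gm(Ke^{-1/h}+Kh^\ep+\tau h^{p-1})$. It remains to note that
$e^{-1/h}\le h^\ep$ and $h^{p-1}\le h$.

In Steps 2 and 3 we use two levels $0<\dl\le h\le\ep$, to be chosen, and we assume that
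\begin{equation}\label{near}
a\le\dl,\qquad L\ge6\Lm\dl^{-p}.
\end{equation}

\smallskip
\emph{Step 2. The latent heat is small.}
Work at the level $\dl$. Where $\ell\ne0$ we have $v\le\dl$, and hence $W^p\ge\frac12$. By
\eqref{Phi}, $H\le(1+2\Lm)W^p$. So \eqref{implication} applies with $b=0$, $K=3\Lm$ and
$L'=L/2$. Since $\vp(a)\ge1/\gm$, it gives
\begin{equation}\label{latent}
\int_{B_1}\ell\,\z_1^p\dx\le\gm y\le\gm\Lm\dl^\ep\quad\text{a.e.\ in }(-L/2,0).
\end{equation}

\smallskip
\emph{Step 3. The set $[v<h]$ is small.}
Now work at the level $h$. By \eqref{Phi} and \eqref{latent}, we may apply \eqref{implication}
with $b=\gm\Lm\dl^\ep$, $K=h/\ep\le1$ and $L'=L/4$. For a.e.\ $t\in(-L/4,0)$ we get
\[
\big|[v(\cdot,t)<h]\cap B_{1/2}\big|\le\frac{\gm y}h
\le\gm\Big(\tau+\frac{h^\ep}\ep+\frac{\Lm\dl^\ep}h\Big).
\]
For the same times, \eqref{latent} and $\ell\le\Lm$ give
\[
\int_{B_{1/2}}\Big(\frac\ell h\Big)^{N+1}\dx\le\gm\Big(\frac\Lm h\Big)^{N+1}\dl^\ep .
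\]
Define $\dl$ by
\[
\dl^\ep=h\,(h/\Lm)^{N+1}.
\]
Then $\dl\le h$, and the two right-hand sides are at most $\gm(\tau+h^\ep/\ep+h)$ and $\gm h$.
Fix $\tau$ in terms of the data, and then $h$ in terms of the data and $\ep$, so small that
Lemma~\ref{Lm:DG} applies with $r=\frac12$ and $t_1=0$; note that $h^{2-p}\le L/4$. Thus
\eqref{near} implies $v\ge h/2$ in $Q_{1/4}$.

\smallskip
\emph{Step 4. Conclusion.}
Since $\Lm\ge2$, we can fix $q$, in terms of the data and $\al$, so that
$L=\Lm^q\ge6\Lm\dl^{2-2p}$. If $a\le\dl$, then \eqref{near} holds. If $a>\dl$, then by
\eqref{scaling}
\[
\tilde v(x,t)=\min\{1,\dl^{-1}v(x,\dl^{2-p}t)\}\quad\text{belongs to}\quad
\cS_0\big(B_1\times(-\dl^{p-2}L,0)\big).
\]
This function satisfies \eqref{density} and \eqref{near}, with $a=0$ and with $\dl^{p-2}L$ in place
of $L$. So $\tilde v\ge h/2$ in $Q_{1/4}$. In both cases $v\ge\dl h/2\ge\dl^2/2\ge1/L$ in $Q_{1/4}$.
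\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction of interior oscillation}\label{S:int}

In the interior, one of the two functions $v_\pm$ does not see the jump. If \eqref{density} fails
for the other one, then the first equals $1$ on most of one time slice. This is the situation of
the next proposition, in which $\tau$ is the number fixed above.

\begin{proposition}\label{Prop:B}
There are $\al_o,r_o\in(0,1)$ and $m>1$, depending only on the data, with the following property.
Let $L\ge2$ and $v\in\cS_0(B_L\times(-L,0))$. If
\[
\big|[v(\cdot,t_*)<1]\cap B_1\big|\le\al_o\quad\text{for some }t_*\in(-L,-\tau),
\]
then $v\ge L^{-m}$ a.e.\ in $Q_{r_o/8}$.
\end{proposition}

\begin{proof}
\emph{Step 1. From one slice to a pointwise bound.}
Let $r_o\le\tau/2$, $\al_o=e^{-p/r_o}$ and $h\in(0,\frac12]$, and suppose that
$t_1:=t_*+h^{2-p}r_o^p\le0$. Use \eqref{energy} with the profile $(2h-s)_+$ and with
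\[
\z=\big(e^{-|x|/r_o}-e^{-1/r_o}\big)_+,\qquad\text{for which}\quad
|D\z|^p\le\gm r_o^{-p}(\z^p+\al_o)\chi_{B_1}.
\]
The function $y=\int(2h-v)_+^2\z^p\dx$ then satisfies
\begin{equation}\label{ODE2}
y'\le\gm h^{p-2}r_o^{-p}(y+\al_oh^2),\qquad y(t_*)\le4\al_oh^2 .
\end{equation}
Hence $y\le\gm\al_oh^2$ on $(t_*,t_1)$. As $\z\ge e^{-1}-e^{-2}$ in $B_{r_o}$, this gives
\[
\big|[v(\cdot,t)<h]\cap B_{r_o}\big|\le\gm e^{-p/r_o}\quad\text{for }t\in(t_*,t_1).
\]
Fix $r_o$ so small that the right-hand side is at most $c_or_o^N$. By Lemma~\ref{Lm:DG},
\begin{equation}\label{pointwise}
v\ge\tfrac12h\quad\text{a.e.\ in }Q_{r_o/2}(0,t_1).
\end{equation}

If $p>2$, take $h=(r_o^p/|t_*|)^{1/(p-2)}$. Then $t_1=0$ and
$(r_o^p/L)^{1/(p-2)}\le h\le\frac12$, so the proposition follows.

\smallskip
\emph{Step 2. The case $p=2$.}
Now $t_1=t_*+r_o^2<-r_o^2$, and \eqref{pointwise} with $h=\frac12$ gives $v(\cdot,t_1)\ge\frac14$
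in $B_{r_o/2}$. For $t\in(t_1,0)$ we use \eqref{power}, with a new $\ep$, a new level $h$, and the
expanding cutoff
\[
\z=\z_{R(t)},\qquad R(t)^2=\tfrac14r_o^2+t-t_1\le L .
\]
It satisfies $|D\z|^2+|\pl_t\z^2|\le6R^{-2}\chi_{B_R}$. By \eqref{power-energy}, \eqref{Phi} and
\eqref{Hardy},
\begin{align*}
\frac{y'}h+\frac1{\gm_o\ep^2}\int|DW|^2\z^2\dx&\le\frac\gm{\ep R^2}\int_{B_R}W^2\dx\\
&\le\frac\gm\ep\int|DW|^2\z^2\dx+\frac\gm{\ep R^2}\int W^2\z^2\dx .
\end{align*}
Fix $\ep$, in terms of the data, so that the gradient term is absorbed. Since $p=2$,
\[
\Phi(v)=\frac h\ep\Big[W^2-\Big(1+\frac1h\Big)^{-\ep}\Big]-(1-v)\Big(1+\frac1h\Big)^{-1-\ep}
\ge\frac h\ep\big(W^2-2h^\ep\big).
\]
Moreover $W^2(\cdot,t_1)\le(4h)^\ep$ in $B_{r_o/2}$. Therefore
\[
y'\le\gm R^{-2}\big(y+h^{1+\ep}L^{N/2}\big),\qquad y(t_1)\le\gm h^{1+\ep}.
\]
As $\int_{t_1}^0R^{-2}\dt\le\ln(4L/r_o^2)$, Gronwall's inequality gives
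$y\le\gm h^{1+\ep}L^{\gm}$. By \eqref{Phi},
\[
\big|[v(\cdot,t)<h]\cap B_{r_o/4}\big|\le\gm h^\ep L^\gm\quad\text{for }t\in(t_1,0).
\]
Take $h=2L^{-m}$ with $m$ large, and apply Lemma~\ref{Lm:DG} in $Q_{r_o/4}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Thm:D}}\label{S:proof}

Fix any $z_o\in E_T$. Let $O(\rho)$ be the essential oscillation of $u$ over
$Q_\rho(z_o)\cap E_T$. Let $d(\rho)$ be the diameter of the set of values taken by $g$ on
$\overline{Q_\rho(z_o)}\cap S_T$ and by $u_o$ on
$\overline{Q_\rho(z_o)}\cap(\overline E\times\{0\})$, with $d(\rho)=0$ if there are none.

\subsection{One step of reduction}
\begin{proposition}\label{Prop:step}
There is $q_*>1$, depending only on the data and $\al_*$, such that for all $\rho\in(0,\bar\rho]$
and $\om\in(0,1]$, with $\Lm=(2+\nu)/\om$ and $\eta=\Lm^{-q_*}$,
\[
O(\rho)\ge2\om+d(\rho)\quad\Longrightarrow\quad O(\eta\rho)\le O(\rho)-\eta .
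\]
\end{proposition}

\begin{proof}
Let $\mu^\pm$ be the essential supremum and infimum of $u$ over $Q_\rho(z_o)\cap E_T$. Let
$L=\Lm^q$ be given by Proposition~\ref{Prop:A} for $\al=\min\{\al_o,\al_*N^{-N/2}\}$. Since
$1\le\om^{2-p}\le\Lm^p$, the map \eqref{map} sends $B_L\times(-L,0)$ onto a cylinder
$\cQ\subset Q_{\Lm LR}(z_o)$. We consider $v_\pm$ from Lemma~\ref{Lm:energy} in the rescaled
variables, with $R$ equal to one of
\[
R_1=\frac\rho{\Lm L},\qquad R_2=\frac{\tau R_1}{4\Lm L}.
\]

\emph{Near the parabolic boundary.} Suppose $Q_{\tau R_1/2}(z_o)\not\subset E_T$, and take $R=R_1$.
As $\mu^+-\mu^-\ge2\om+d(\rho)$, condition \eqref{levels} holds for one of the signs, and the
corresponding function $v$ belongs to $\cS_\Lm$. There are two possibilities.
If $B_{R/2}(x_o)$ contains a point of $\pl E$, then the cube of side $R/\sqrt N$ centered at that
point lies in $B_R(x_o)$, and (G) gives \eqref{density}. Otherwise
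$t_o<(\tau R/2)^p\le\tau\om^{2-p}R^p$. Then $v\equiv1$ for $t<-\tau$, and \eqref{density} holds
again. So Proposition~\ref{Prop:A} applies to $v$.

\emph{In the interior.} Suppose $Q_{\tau R_1/2}(z_o)\subset E_T$, and take $R=R_2$. Now
\eqref{levels} is void, so both $v_\pm$ belong to $\cS_\Lm$. Since $\mu^+-\mu^-\ge2\om$, we have
$\mu^+\ge\om$ or $\mu^-\le-\om$. By symmetry assume the former, so that $v_+\in\cS_0$. We also have
$[v_+<1]\subset[v_-=1]$. Hence either $v_-$ satisfies \eqref{density} and
Proposition~\ref{Prop:A} applies to it, or Proposition~\ref{Prop:B} applies to $v_+$.

In all cases one of $v_\pm$ is at least $L^{-m}$ in $Q_{r_o/8}$. In the original variables this
gives $O(r_oR_2/8)\le O(\rho)-\om L^{-m}$. Both $r_oR_2/(8\rho)$ and $\om L^{-m}$ are bounded below
by a fixed negative power of $\Lm$, because $\Lm\ge2$ and $\om\ge1/\Lm$.
\end{proof}

\subsection{Derivation of the modulus of continuity}\label{S:modulus}
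Let $\sigma=1/(2q_*)$. We claim that
\begin{equation}\label{decay}
O(r)\le d(\rho)+C\Big(\ln\frac\rho r\Big)^{-\sigma}\quad\text{for }0<r<\rho\le\bar\rho .
\end{equation}
To see this, set
\[
\om=(2+\nu)\Big(\frac{2M+1}{\ln(\rho/r)}\Big)^{\sigma},\qquad\text{so that}\quad
\ln\frac\rho r=\frac{2M+1}{\eta^2}.
\]
If $\om>1$, then $O(r)\le2M\om$. If $\om\le1$, let $n=\lfloor2M/\eta\rfloor+1$, and note that
$\eta^n\ge e^{-n/\eta}\ge r/\rho$. Were $O(r)\ge2\om+d(\rho)$, Proposition~\ref{Prop:step} would
apply, with this same $\om$, at each of the radii $\rho,\eta\rho,\dots,\eta^{n-1}\rho$. It would
give $O(\eta^n\rho)\le2M-n\eta<0$, which is absurd. This proves \eqref{decay}.

We have $g(\cdot,0)=u_o$ on $\pl E$ (see Remark~\ref{Rmk:comp}), and so
$d(\rho)\le\bom_g(3\rho)+\bom_o(3\rho)$. Thus $O(r)\to0$ as $r\to0$, uniformly in $z_o\in E_T$, and
$u$ has a representative that is uniformly continuous on $\overline{E_T}$. Given two points of
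$E_T$, take the later one as $z_o$. We find, first in $E_T$ and then by continuity in
$\overline{E_T}$, that
\[
|u(z_1)-u(z_2)|\le C\Big(\ln\frac\rho r\Big)^{-\sigma}+\bom_g(3\rho)+\bom_o(3\rho)
\quad\text{if }\dist_p(z_1,z_2)\le r<\rho\le\bar\rho .
\]
For $r\le\bar\rho/81$ choose $\rho=\frac13\sqrt{\bar\rho r}$. Then
$\rho/r\ge(\bar\rho/r)^{1/4}$, and \eqref{main} follows. For $r>\bar\rho/81$, it follows from
$|u|\le M$.

The last assertion of the theorem follows from \eqref{main} and
$|\ln\sqrt{\bar\rho r}|\ge\frac12\ln(\bar\rho/r)$ when $\ln(\bar\rho/r)\ge1$, and from $|u|\le M$
otherwise. \qed

\begin{remark}\label{Rmk:comp}
The compatibility of $g$ and $u_o$ need not be assumed, since $\pl_tu\in L^2(E_T)$ forces it.
Suppose, for instance, that $g<k_1<k_2<u_o$ near $(\bar x,0)$ for some $\bar x\in\pl E$. Let
$w=\min\{1,(u-k_1)_+/(k_2-k_1)\}$, extended by zero outside $E$. As in Lemma~\ref{Lm:energy},
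$w\in W^{1,2}(B\times(0,t'))$ for a small ball $B$ about $\bar x$ and a small $t'$, and
$w(\cdot,0)=\chi_E$. At time $t$, with norms taken in $L^2(B)$,
\[
\int_B|D(3w^2-2w^3)|\dx\le6\,\|w-\chi_E\|\,\|Dw\|\le C\sqrt t\,\|Dw\| .
\]
As $\|Dw\|^2$ is integrable in $t$, the right-hand side tends to $0$ along a sequence
$t\downarrow0$. Since $3w^2-2w^3\to\chi_E$ in $L^1(B)$, the function $\chi_E$ is a.e.\ constant in
$B$. This contradicts (G) and $|E\cap B|>0$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Neumann problem}

Reflection removes the lateral boundary, at the price of one more term in the energy estimate.
In this section $\gm$ and $\gm_o$ may depend on $L_*$ as well.

\subsection{Preliminaries}
In the coordinates \eqref{chart}, set
\[
\tilde u(y,t)=u\big(y',|y_N|+\phi(y'),t\big),\qquad y\in B_{3\bar\rho},
\]
and transform $\cE$, $\cE_o$ and $u_o$ in the same way. On each half ball the change of variables
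is bi-Lipschitz and preserves measure. Carry out the computation of Lemma~\ref{Lm:energy} on each
half and add the results. The condition on $g$ is not needed now. The only new term is the boundary
integral, which at each time is at most
\[
\gm C_2\int_{[y_N=0]}f(\tilde u)\z^p\,\mathrm dy'
\le\gm C_2\int\big|D\big(f(\tilde u)\z^p\big)\big|\,\mathrm dy .
\]
After the change of variables \eqref{map}, it contributes
\[
\gm C_2\Big(\frac R\om\Big)^{p-1}\int_{[v<k]}\big(|\vp'(v)||Dv|\z^p+\vp(v)\z^{p-1}|D\z|\big)\dx
\]
to \eqref{energy}. By Young's inequality, Lemma~\ref{Lm:energy} therefore holds for $\tilde u$ with
a larger $\gm_o$, provided we add to the right-hand side of \eqref{energy} the term
\begin{equation}\label{extra}
\kappa^p\int_{[v<k]}|\vp'(v)|\z^p\dx,\qquad\kappa=\gm C_2^{\frac1{p-1}}\frac R\om .
\end{equation}
The scaling \eqref{scaling} replaces $\kappa$ by $\kappa r/h$.

\begin{lemma}\label{Lm:kappa}
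Propositions~\ref{Prop:A} and~\ref{Prop:B} remain true in the presence of the term \eqref{extra},
with new constants independent of $\kappa$, provided $\kappa\le\al_oL^{-m-1}$.
\end{lemma}

\begin{proof}
Inequality \eqref{energy} was used in three places, each time at some level $h$.
\begin{itemize}
\item In Lemma~\ref{Lm:DG}, the new term contributes at most $A_n$ if $\kappa\le h$.
\item In \eqref{power-energy}, it contributes at most $p(\kappa/h)^p\int W^p\z^p\dx$, because
$|\vp'(v)|\le pW^p/h$. We applied \eqref{power-energy} only with $\z=\z_R$, $R\le L$, and we
estimated $|D\z_R|$ by $2/R$. So only $\gm$ changes if $\kappa\le h/L$.
\item In \eqref{ODE2}, it contributes at most $\gm\kappa^p$. So only $\gm$ changes if
$\kappa\le\al_oh$.
\end{itemize}
Fix all constants as before, starting from these larger values of $\gm$. In
Proposition~\ref{Prop:B} every level is at least $L^{-m}$, so the three conditions hold.
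In Proposition~\ref{Prop:A} only the first two are needed. There every level is at least $\dl$,
Step~4 replaces $\kappa$ by $\kappa/\dl$, and $\kappa\le L^{-2}\le\dl^2/L$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:N}}
Consider $\tilde u$, a vertex $(y_o,t_o)$ with $|y_o|\le\bar\rho$, and $\rho\le\bar\rho$. In the
proof of Proposition~\ref{Prop:step} the lateral case does not occur, so we may take
$\al=\min\{\al_o,N^{-N/2}\}$, and $d(\rho)$ involves only the initial values. Also
$R/\om\le\rho$. By Lemma~\ref{Lm:kappa}, that proposition holds for $\tilde u$ as long as
\begin{equation}\label{restriction}
\gm C_2^{\frac1{p-1}}\rho\le\al_o\Lm^{-q(m+1)} .
\end{equation}
The iteration in Section~\ref{S:modulus} keeps $\Lm\le(\ln(\rho/r))^\sigma$ fixed and only decreases
the radius. So \eqref{decay} holds for $\tilde u$ if the starting radius satisfies
\eqref{restriction}.

Apply it with the radii $(1+L_*)r$ and $\rho=\sqrt r/(2+2L_*)$. Then $\Lm\le(\ln\frac1r)^\sigma$,
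so \eqref{restriction} holds for all $r$ below some $r_1>0$ that depends only on the data, $L_*$,
$\bar\rho$ and $C_2$. The flattening map and its inverse are $(1+L_*)$-Lipschitz. In particular,
$d(\rho)\le\bom_o(\sqrt r)$. After decreasing $r_1$, we obtain for $u$ itself
\[
O(r)\le C\Big(\ln\frac1r\Big)^{-\sigma}+\bom_o(\sqrt r)\quad\text{for }r<r_1,
\]
at every vertex $z_o\in E_T$ with $\dist(x_o,\pl E)\le\bar\rho/(1+L_*)$. At the other vertices
$\overline{B_\rho(x_o)}\subset E$ if $r_1$ is small, and the same argument applies without
reflection. For $r\ge r_1$ we use $|u|\le M$. The theorem now follows as in
Section~\ref{S:modulus}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
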